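\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{proof}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cat[1]{\mathbf{#1}}
\newcommand\refs{\sqsubset}
\newcommand\seq[1]{\underset{#1}{\longrightarrow}}
\newcommand\nseq{\longrightarrow}
\newcommand\pull[1]{{#1}^*\,}
\newcommand\id{\mathrm{id}}
\newcommand\shift{\mathsf{shift}}
\newcommand\app{\mathsf{app}}
\newcommand\lev{\mathsf{leval}}
\newcommand\rev{\mathsf{reval}}
\newcommand\nn[2]{\neg\neg_{#1}\,{#2}}
\newcommand\defeq{\stackrel{\text{\tiny def}}{=}}

\title{Representing monads by invertible rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
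Melli\`es and Zeilberger gave conditions under which a strong monad on a
monoidal closed fibration agrees with a continuations monad after pulling back
along their units. We prove their theorem by a single chain of invertible
rules, each of which is the definition of a pullback or of an adjunction. The
chain shows that both sides classify the subtyping derivations $L[S]\nseq L[T]$.
It involves one equation between expressions, and it uses neither the strength
nor the hypothesis that the right adjoint preserves pullbacks.
\end{abstract}

\tableofcontents

\section{Introduction}

An isomorphism between two types $X$ and $Y$ can be established in two styles:
\begin{enumerate}
\item By \emph{coercion}: construct a map between $X$ and $Y$ from the
available operations, and then show that it has an inverse.
\item By \emph{testing}: take an arbitrary type $S$, and show that the
derivations of $S\nseq X$ and of $S\nseq Y$ are the same data.
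\end{enumerate}
The Yoneda lemma says that the second style proves as much as the first. It is
often much cheaper, because a type defined by a universal property comes with a
description of the derivations into it.

This note applies the second style to the main theorem of Melli\`es and
Zeilberger's \emph{Type refinement and monoidal closed bifibrations}
\cite[Theorem~5.13]{mz13}. That theorem concerns an adjunction $L\dashv R$ of
type refinement systems and a suitable universal type $U$. It asserts an
isomorphism
$$
\pull{\eta}RL[T]\ \sim\ \pull{\shift}\nn{R[U]}{T}
$$
between the monad $RL$ and double negation into $R[U]$, each pulled back along
its unit. If we test the two sides against a type $S$ and move across the
adjunction, we find on both sides
\begin{center}
the derivations of $L[S]\nseq L[T]$.
\end{center}
Checking this takes six applications of a definition, and is the whole proof.

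Section~\ref{sec:rules} sets out the definitions, and Section~\ref{sec:rep}
proves the theorem. No result of \cite{mz13} is used. Section~\ref{sec:more},
on which the proof does not depend, reads two further facts off the same chain.

\section{Pullbacks and adjunctions as invertible rules}
\label{sec:rules}

Everything in this section is standard. The definitions are those of
\cite{mz13}. The device of stacking invertible rules is familiar from proof
theory, and is applied to bifibrations in \cite{mz16}.

\subsection{Review of type refinement systems}

A \textbf{type refinement system} is a functor $p:\cat E\to\cat I$. Composition
is written $f;g$, in diagrammatic order, and $S\refs A$ means $p(S)=A$. For
$S\refs A$, $T\refs B$ and $f:A\to B$, a \textbf{derivation} of the judgment
$S\seq{f}T$ is a morphism $\alpha:S\to T$ with $p(\alpha)=f$. When $f$ is an
identity we write $S\nseq T$ and speak of a \textbf{subtyping} derivation. We
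write $S\sim T$ when there are mutually inverse subtyping derivations between
$S$ and $T$.

\begin{definition}\label{def:pb}
A \textbf{pullback} of $T\refs B$ along $f:A\to B$ is a type $\pull fT\refs A$
with a derivation $\pi_f$ of $\pull fT\seq{f}T$, such that for all $g:A'\to A$
and $S\refs A'$, the map $\alpha\mapsto\alpha;\pi_f$ is a bijection from the
derivations of $S\seq{g}\pull fT$ to those of $S\seq{g;f}T$.\footnote{In
\cite[Definition~2.7]{mz13}, $\pi_f$ is the left rule, and the right rule with
its two equations is the inverse of this map.} The system is a
\textbf{fibration} if all pullbacks exist.
\end{definition}

\begin{definition}
An \textbf{adjunction} between $p:\cat E\to\cat I$ and $q:\cat D\to\cat J$
consists of an adjunction $L\dashv R$ with $L:\cat E\to\cat D$ and an adjunction
$L\dashv R$ with $L:\cat I\to\cat J$. We require that $qL=Lp$ and $pR=Rq$, and
that the unit $\eta$ and counit $\epsilon$ of the first lie over those of the
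second.
\end{definition}

\subsection{Reading a universal property as a rule}

Fix an object $B$ of $\cat I$, and consider judgments whose left-hand side is
$S$ or $L[S]$, for a variable $S\refs B$. A subtyping derivation $\gamma$ of
$S'\nseq S$ acts on their derivations by precomposition with $\gamma$ or
$L[\gamma]$. An \textbf{invertible rule} between two such judgments, drawn with
a double line, is a family of bijections between their derivations which
commutes with this action. Invertible rules can be reversed and stacked.

The two definitions above supply the rules
$$
\infer=[\text{pull}]{S\seq{g;f}T}{S\seq{g}\pull fT}
\qquad\qquad
\infer=[\text{adj}]{S\seq{\eta;R[f]}R[V]}{L[S]\seq{f}V}
$$
The first is Definition~\ref{def:pb}, and commutes with precomposition by
associativity. It holds equally in $q$, with $L[S]$ on the left. The second is
the transposition bijection $\beta\mapsto\eta;R[\beta]$, which is natural in
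$S$. It restricts to the displayed judgments because the transpose of $\beta$
lies over the transpose of $q(\beta)$, and transposition in the base is
injective.

\begin{proposition}[Yoneda]\label{prop:yoneda}
Let $X,Y\refs B$. There is an invertible rule between $S\nseq X$ and $S\nseq Y$
if and only if $X\sim Y$.
\end{proposition}
\begin{proof}
Given a rule $\Phi$, put $u=\Phi(\id_X)$ and $v=\Phi^{-1}(\id_Y)$. Since $\Phi$
and $\Phi^{-1}$ commute with precomposition, $v;u=\Phi(v)=\id_Y$ and
$u;v=\Phi^{-1}(u)=\id_X$. Conversely, composition with an isomorphism is an
invertible rule.
\end{proof}

\subsection{Review of double negation}

A monoidal closed category has residuals $A\backslash C$ and $C/B$, with
evaluation maps
$$
\lev:A\cdot(A\backslash C)\to C\qquad\qquad \rev:(C/B)\cdot B\to C.
$$
Each $f:A\cdot B\to C$ has curried forms $\lambda[f]:B\to A\backslash C$ and
$\rho[f]:A\to C/B$, characterized by
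$$
(\id\cdot\lambda[f]);\lev\ =\ f\ =\ (\rho[f]\cdot\id);\rev.
$$
As in \cite{mz13}, we leave the natural isomorphism $1\cdot X\cong X$ implicit.
Thus a continuation $k:B\to C$ has a name $\rho[k]:1\to C/B$. Put
$\nn CB\defeq(C/B)\backslash C$, and define
$$
\shift\defeq\lambda[\rev]:B\to\nn CB
\qquad\qquad
\app_k\defeq(\rho[k]\cdot\id);\lev:\nn CB\to C.
$$
Bifunctoriality and the two equations for currying give
\begin{equation}\label{eq:beta}
\shift;\app_k
\ =\ (\rho[k]\cdot\id);(\id\cdot\shift);\lev
\ =\ (\rho[k]\cdot\id);\rev
\ =\ k.
\end{equation}
In lambda notation, this is $(\lambda c.\,c\,x)\,k=k\,x$.

A refinement system $p$ is \textbf{monoidal closed} if $\cat E$ and $\cat I$ are
monoidal closed and $p$ preserves this structure. In that case $T\refs B$ and
$W\refs C$ give $\nn WT\refs\nn CB$. A \textbf{monoidal closed fibration} is
such a system in which all pullbacks exist and are preserved by the monoidal
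product.

\section{Representing monads by transposition}
\label{sec:rep}

The theorem grew out of Filinski's representation of monadic effects by
continuations \cite{filinski94}. Pullbacks of double negation also appear in
Katsumata's $\top\top$-lifting \cite{katsumata05} and in the codensity lifting
\cite{ksu18}, where they serve to construct a lifting of a monad on the base.

The only earlier proof we know is the original one. It factors a judgment
through the double negation, and the first factor is derived from a map
$\xi:RL[T]\to\nn{R[U]}{T}$ built from the strength
\cite[Propositions~5.7 and~5.8]{mz13}. It then applies a cancellation property
of pullbacks, which rests on their uniqueness and composition
\cite[Propositions~5.6, 2.8 and~2.9]{mz13}. This last step can be read at the
level of types, without $\xi$, but it still needs those three properties and the
preservation of pullbacks by $R$. Melli\`es and Zeilberger later showed that
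preservation is automatic \cite[Proposition~2.2]{mz18}, by constructing the
pullback rules and verifying their equations.

From the original proof we keep the choice of continuation and the identity
(\ref{eq:beta}), which is implicit in its factorization. We need no
factorization of derivations and none of the facts about pullbacks just listed.
The first two rules of our chain express the known fact that $\pull\eta R$ is a
fibrewise right adjoint to $L$ (compare \cite{hermida99}), and the next two
continue with the usual argument that right adjoints preserve limits.

\subsection{Universal types and reflection}

Fix an adjunction $L\dashv R$ between $p$ and $q$, with $p$ monoidal closed. We
recall the hypotheses of \cite[Definitions~5.11 and~5.12]{mz13}.

\begin{definition}
An \textbf{encoding} of $V$ in $U$ is a map $e$ such that $V$ is a pullback of
$U$ along $e$. A type $U$ of $q$ is \textbf{universal} if it comes with an
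encoding $e_V$ of every type $V$ of $q$. It is \textbf{reflected} across the
adjunction if
\begin{enumerate}
\item[(R1)] $R$ preserves pullbacks, and
\item[(R2)] for every type $T$ of $p$, the type $\nn{R[U]}{T}$ is a pullback of
$R[U]$ along $\app_k$, where $k=\eta;R[e_{L[T]}]$.\footnote{The formula printed
in \cite[Definition~5.12]{mz13} ends with the right evaluation. Only the left
evaluation is well-typed there, and it is the one used in
\cite[Proposition~5.9]{mz13}.}
\end{enumerate}
\end{definition}

\subsection{The representation theorem}

\begin{theorem}\label{thm:main}
Let $T\refs B$, let $e$ be an encoding of $L[T]$ in $U$, and put $k=\eta;R[e]$.
If $\nn{R[U]}{T}$ is a pullback of $R[U]$ along $\app_k$, then
$$
\pull\eta RL[T]\ \sim\ \pull\shift\nn{R[U]}{T}
$$
whenever these two pullbacks exist. In particular, the isomorphism holds for
every $T$ if $p$ is a monoidal closed fibration, the monad $RL$ is strong, and
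$U$ is a universal type reflected across the adjunction.
\end{theorem}

\begin{proof}
For $S\refs B$ we have the invertible rules
$$
\infer=[6]{S\nseq\pull\shift\nn{R[U]}{T}}{
\infer=[5]{S\seq{\shift}\nn{R[U]}{T}}{
\infer=[4]{S\seq{k}R[U]}{
\infer=[3]{L[S]\seq{e}U}{
\infer=[2]{L[S]\nseq L[T]}{
\infer=[1]{S\seq{\eta}RL[T]}{
S\nseq\pull\eta RL[T]}}}}}}
$$
Rules 1, 3 and 6 are ``pull'' along $\eta$, $e$ and $\shift$. Rules 2 and 4 are
``adj'' with $f=\id$ and $f=e$. Rule 5 is ``pull'' along $\app_k$, since
$k=\shift;\app_k$ by (\ref{eq:beta}). Proposition~\ref{prop:yoneda} gives the
isomorphism. For the last sentence of the theorem, take $e=e_{L[T]}$ and use
(R2).
\end{proof}

The last sentence is \cite[Theorem~5.13]{mz13}. The proof has used neither the
strength nor (R1), and it has used universality and (R2) only at the given type
$T$. If (R1) is assumed, then rules 2--4 can be replaced by one instance of
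``pull'' along $R[e]$, which leaves four instances of a single rule.

\section{Reading further into the chain}
\label{sec:more}

We keep $T$, $U$, $e$ and $k$ as above, and assume that the two pullbacks in the
theorem exist.

\subsection{An exact condition}

The hypothesis on the double negation entered only at rule 5. Since the other
five rules hold without it, Proposition~\ref{prop:yoneda} gives the following.

\begin{corollary}\label{cor:exact}
We have $\pull\eta RL[T]\sim\pull\shift\nn{R[U]}{T}$ if and only if there is an
invertible rule between $S\seq{k}R[U]$ and $S\seq{\shift}\nn{R[U]}{T}$, for
$S\refs B$.
\end{corollary}

\begin{example}
This condition is strictly weaker than (R2). Let $p=q$ be the system of subsets
over sets, with the identity adjunction, and let $U=\{1\}\subseteq\{0,1\}$. Then
$k$ is the characteristic function of $T\subseteq B$, and
$$
\nn UT=\{\,\phi\mid \phi(c)=1\text{ for every }c:B\to\{0,1\}
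\text{ with }c(T)\subseteq U\,\}.
$$
Each judgment in Corollary~\ref{cor:exact} has one derivation if $S\subseteq T$
and none otherwise, so the condition holds. But (R2) fails when $T\neq B$. The
functional that takes the value $1$ only at $k$ belongs to $\pull{\app_k}U$, and
it does not belong to $\nn UT$, because it vanishes at the constant function
$1$.
\end{example}

\subsection{Recovering the coercions}

Before their theorem, Melli\`es and Zeilberger construct coercions $F^\mu$ and
$F^{[]}$ between its two sides \cite[Propositions~5.8 and~5.9]{mz13}. We check
that the chain yields these same maps. Suppose that $RL$ has a strength
$\sigma$, and define derivations
\begin{align*}
\kappa&\defeq\eta;R[\pi_e] &&\text{of } T\seq{k}R[U],\\
\app_\kappa&\defeq(\rho[\kappa]\cdot\id);\lev
  &&\text{of } \nn{R[U]}{T}\seq{\app_k}R[U],\\
\xi&\defeq\lambda\big[\sigma;RL[\rev];R[\epsilon]\big]
  &&\text{from } RL[T]\text{ to }\nn{R[U]}{T}.
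\end{align*}
The two coercions are the subtyping derivations determined by
$$
F^\mu;\pi_\shift=\pi_\eta;\xi
\qquad\qquad
F^{[]};\pi_\eta;R[\pi_e]=\pi_\shift;\app_\kappa.
$$

\begin{proposition}
Suppose that the pullback assumed in Theorem~\ref{thm:main} is exhibited by
$\app_\kappa$. Then the isomorphisms given by its proof are $F^\mu$ and
$F^{[]}$.
\end{proposition}
\begin{proof}
Read downwards, rules 1--4 form the bijection
$\alpha\mapsto\alpha;\pi_\eta;R[\pi_e]$. Read upwards, rules 6 and 5 send the
identity to $\pi_\shift;\app_\kappa$. So the isomorphism from right to left is
$F^{[]}$. Next, computing as in (\ref{eq:beta}), and then using the naturality
and unit law of $\sigma$, we have
$$
\xi;\app_\kappa
=(\rho[\kappa]\cdot\id);\sigma;RL[\rev];R[\epsilon]
=RL[\kappa];R[\epsilon]
=R[\pi_e],
$$
where the last step holds because $\kappa$ is the transpose of $\pi_e$. Hence
$$
F^\mu;F^{[]};\pi_\eta;R[\pi_e]
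=F^\mu;\pi_\shift;\app_\kappa
=\pi_\eta;\xi;\app_\kappa
=\pi_\eta;R[\pi_e].
$$
Since rules 1--4 are injective, $F^\mu;F^{[]}=\id$. So $F^\mu$ is the inverse of
the isomorphism $F^{[]}$.
\end{proof}

\end{document}
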